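\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bop}{\mathcal{B}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\qf}{\mathfrak{q}}

\title[Stability of self-similar focusing]{Hole filling in an equidiffusional flame model:\\ stability of self-similar focusing\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free boundary problem for the heat equation with a fixed gradient condition has a radial self-similar solution in which a hole of the positivity set closes in finite time. We prove that this singularity is stable under non-radial perturbations, in every dimension $N\ge2$. The perturbation is only required to be small in a weighted sup norm, and no regularity of the initial front is assumed. The hole closes at one point, becomes round, and does not open again. Its relative deviation from a ball is, to leading order, a spherical harmonic of degree two times $(T-t)^\sigma$, and the exponent $\sigma$ is optimal. The estimates are proved for the reaction--diffusion equation that approximates the problem, uniformly in the activation energy and down to the width of the reaction zone.
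\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:Peps}\tag{$P_\ve$}
u_t=\Delta u-\frac1\ve\,\beta\Big(\frac u\ve\Big),\qquad u\ge0,
\end{equation}
describes a premixed flame with unit Lewis number \cite{BL}. The unknown is the difference between the temperature of the burnt gas and the local temperature, $1/\ve$ measures the activation energy, and $\beta\ge0$ is supported in $[0,1]$ and has integral $\frac12$. As $\ve\to0$ one obtains the free boundary problem
\begin{equation}\label{eq:P}\tag{$P$}
u_t=\Delta u\ \text{ in }\{u>0\},\qquad|\nabla u|=1\ \text{ on }\partial\{u>0\},
\end{equation}
whose mathematical study begins with Caffarelli and V\'azquez \cite{CV}. Locally uniform limits of solutions of \eqref{eq:Peps} are called \emph{limit solutions}. They are defined past singularities; they are unique for starshaped data \cite{Pe}, but not in general \cite{PY}.

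Either phase can disappear at a point. When a component of $\{u>0\}$ does so one speaks of \emph{extinction}. When a component of $\{u=0\}$, a \emph{hole}, does so one speaks of \emph{focusing}; in the model, a kernel of hot gas is quenched by its surroundings. Galaktionov, Hulshof and V\'azquez \cite{GHV} analysed both phenomena for radial solutions and showed that they are asymptotically self-similar. For focusing, in dimension $N\ge2$, the model solution is
\[
U(x,t)=\sqrt{-t}\;h\big(|x|/\sqrt{-t}\big)^+,\qquad t<0,
\]
where $h$ is a Kummer function with one zero $R$ and linear growth. At $t=0$ the hole has closed and $U$ is a cone.

Without symmetry, stability has been decided for the radial profiles with bounded support. Brauner, Hulshof and Lunardi \cite{BHL} proved a principle of linearized stability for smooth perturbations in bounded domains, and deduced that the profile supported in a ball is stable. Liu, Munoz and Zhao \cite{LMZ} recently classified the radial profiles: those with connected positivity set and at most linear growth are the ball, one annulus, and the exterior profile $h$. They showed that the annulus is unstable, and that, at Type I points, tangent flows given by either compact profile are unique. As far as we know, the stability of the third profile under non-radial perturbations has remained open.

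Related equations do not suggest a positive answer. The porous medium equation has a radial self-similar focusing solution \cite{AG}, but non-radial ones bifurcate from it \cite{AA}, and formal and numerical analysis indicates that elongated holes become more and more eccentric as they close \cite{AABL}. For mean curvature flow, the only entropy stable smooth embedded shrinkers are planes, spheres and cylinders \cite{CM}, and none of them creates a conical singularity.

Our first result is that focusing in \eqref{eq:P} is stable. If the datum at $t=-1$ satisfies
\[
h-\delta(1+|x|^2)\le u_0\le\big(h+\delta(1+|x|^2)\big)^+
\]
with $\delta$ small, then for every limit solution the hole closes at a single point $(x_*,T)$, and
\[
|u(x,t)-U(x-x_*,t-T)|\le C\delta\,d^{1+2\sigma},\qquad d=\big(|x-x_*|^2+|t-T|\big)^{1/2}
\]
near that point (Theorem~\ref{thm:limit}). Here $U$ is continued to $t>0$ by the heat equation, and $-\sigma$ is an eigenvalue of the linearized problem, with $\frac1{4N+2}\le\sigma<\frac12$. In the direction $\vartheta$ the front is at distance
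\[
\sqrt{T-t}\,\Big(R-(T-t)^\sigma Y(\vartheta)+O\big((T-t)^{\sigma'}\big)\Big),\qquad\sigma'>\sigma,
\]
from $x_*$, where $Y$ is a spherical harmonic of degree two which need not vanish. The hypothesis allows compactly supported data, and initial fronts of any topology inside a thin shell. The theorem is a local one: we do not describe the closing of holes that are far from round.

Our second result, from which the first follows, is the same description at finite activation energy (Theorem~\ref{thm:main}). For solutions of \eqref{eq:Peps} the estimate becomes
\[
|u(x,t)-U(x-x_*,t-T)|\le C\Big(\delta\,d^{1+2\sigma}+\ve\log^2\Big(2+\frac d\ve\Big)\Big),
\]
with $C$ independent of $\ve$, and the reaction near $x_*$ has stopped by the time $T+C\ve^2$.

The proof is an improvement of closeness from one scale to the next, in the spirit of \cite{Sa,DS}, but it needs neither compactness nor regularity of the free boundary. We solve the linearized problem with the actual perturbation as datum, modified only in a thin shell around the front, and turn the result into barriers for \eqref{eq:Peps} by composing it with one-dimensional profiles. This composition is due to Petrosyan \cite{Pe}. We use it quantitatively, as Fern\'andez Bonder does in \cite[Section~3]{FB}: both the strictness that it requires and the error that it produces are of order $\ve\log(1/\ve)$. This is why the iteration can be continued to scales comparable with $\ve$. The far field is controlled by a polynomial weight, as in the study of blow-up in \cite{BK}. The sign of the critical eigenvalue comes from an explicit solution that was used for the annulus in \cite{LMZ}.

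Section~\ref{sec:profile} contains the profile and the linear theory, Section~\ref{sec:barriers} the barriers, and Section~\ref{sec:main} the two theorems.

\section{The self-similar solution and its linearization}\label{sec:profile}

Throughout the paper $N\ge2$. For $t<0$ we use the variables $y=x/\sqrt{-t}$, $r=|y|$, $\tau=-\log(-t)$, and we identify radial functions with functions of $r$. If $W=\sqrt{-t}\,w(y,\tau)$, then
\[
\nabla W=\nabla w,\qquad W_t-\Delta W=\frac{w_\tau-Lw}{\sqrt{-t}},\qquad L=\Delta-\frac y2\cdot\nabla+\frac12 .
\]
We set $\omega(y)=1+|y|^2$.

\subsection{The focusing profile}
The profile is that of \cite{GHV}; see also \cite{LMZ}. We record the properties that we need.

\begin{lemma}[The profile]\label{lem:profile}
There are $R>0$, $c_*\in(0,1)$ and a radial solution $h$ of $Lh=0$ in $\{r>0\}$, with $h(R)=0$ and $h'(R)=1$, such that:
\begin{enumerate}
\item $h''<0$ and $h'(\infty)=c_*$; in particular $\mu:=-h''(R)=\frac{N-1}R-\frac R2>0$, that is, $R^2<2(N-1)$;
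\item $H:=\frac12(rh'-h)$ is positive, and $rH\to(N-1)c_*$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h=2c_*\mathsf U(-\frac12,\frac N2,\frac{r^2}4)$, where $\mathsf U$ is Kummer's function of the second kind. The differentiation formulas and the integral representation in \cite[\S\S13.3--13.4]{DLMF} give
\[
h'=c_*\,p_{N-1},\qquad H=\frac{(N-1)c_*}r\,p_{N-3},\qquad p_k(r)=\frac1{\sqrt\pi}\int_0^\infty e^{-s}s^{-1/2}\Big(1+\frac{4s}{r^2}\Big)^{k/2}ds .
\]
We have $p_{N-1}'<0$ and $p_k(\infty)=1$, and $p_{N-1}$ is not integrable at $0$. So $h$ increases from $-\infty$ to $+\infty$. We let $R$ be its zero and $c_*=1/p_{N-1}(R)$.
\end{proof}

For $N=3$ one finds $h=\frac r2-\frac1r$ and $R=\sqrt2$. From now on $h$ is modified in $\{r<R/2\}$, so that it is smooth in $\R^N$ and nondecreasing in $r$. Let
\[
V(x,t)=\sqrt{-t}\,h(y)\quad(t<0),\qquad U=V^+\quad(t<0),\qquad U(\cdot,t)=e^{t\Delta}(c_*|x|)\quad(t\ge0).
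\]
Then $V_t=H/\sqrt{-t}$ for $r\ge R/2$. The function $U$ is continuous, it is caloric where it is positive, and
\begin{equation}\label{eq:U}
|\nabla U|\le1,\qquad c_*\big(|x|-R\sqrt{t^-}\big)\le U\le|x|+\sqrt{2Nt^+},\qquad t^\pm=\max\{\pm t,0\}.
\end{equation}

\subsection{The spectrum}
The linearization of \eqref{eq:P} at $h$ is
\begin{equation}\label{eq:lin}
\phi_\tau=L\phi\ \text{ in }D=\{r>R\},\qquad\Bop\phi:=\phi_r+\mu\phi=0\ \text{ on }\partial D .
\end{equation}
Let $\gamma=e^{-r^2/4}$ and let $\|\cdot\|$ be the norm of $L^2(D,\gamma)$. With this boundary condition $L$ is the self-adjoint operator of the form
\[
\qf(g)=\int_D\Big(\frac{g^2}2-|\nabla g|^2\Big)\gamma+\mu\int_{\partial D}g^2\gamma,\qquad g\in H^1(D,\gamma).
\]
It is bounded above, by the trace inequality, and has compact resolvent, since $H^1(D,\gamma)$ is compactly embedded in $L^2(D,\gamma)$.

\begin{proposition}[Spectrum of the linearized problem]\label{prop:spec}
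The only nonnegative eigenvalues of $L$ are $1$, with eigenspace spanned by $H$, and $\frac12$, with eigenspace spanned by $\partial_1h,\dots,\partial_Nh$. The next eigenvalue is $-\sigma$, where
\[
\frac1{4N+2}\le\sigma<\frac12 .
\]
Its eigenspace $E$ consists of the functions $\psi_*(r)Y(y/r)$, where $Y$ is a spherical harmonic of degree two and $\psi_*$ is a fixed positive function with $\psi_*(R)=1$ and $\psi_*=O(r^{1+2\sigma})$.
\end{proposition}

\begin{proof}
On spherical harmonics of degree $\ell$ we get a Sturm--Liouville operator $L_\ell$ with weight $m=r^{N-1}\gamma$, form $\qf_\ell$, and simple eigenvalues $\lambda_{\ell,1}>\lambda_{\ell,2}>\cdots$, which decrease strictly with $\ell$. The first eigenfunction has no zero in $[R,\infty)$, and the second has exactly one, which is interior. An eigenfunction with eigenvalue $\lambda$ is a multiple of $r^\ell\,\mathsf U(\lambda+\frac{\ell-1}2,\frac N2+\ell,\frac{r^2}4)$, so it behaves like $r^{1-2\lambda}$ at infinity. We use Picone's identity: if $g$ is supported in an interval $I$ in whose interior $\psi>0$, and $g/\psi$ is smooth up to the finite ends of $I$, then
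\begin{equation}\label{eq:picone}
\qf_\ell(g)=\int_I\Big(\frac{L_\ell\psi}\psi\,g^2-\psi^2\big((g/\psi)'\big)^2\Big)m\,dr+\Big(\frac{\Bop\psi}\psi\,g^2m\Big)(R).
\end{equation}
The last term is absent if $g(R)=0$. All the functions below behave like powers at infinity, so no other boundary term appears.

\emph{Step 1: degrees $0$ and $1$.} Differentiating $Lh=0$ gives $L_0H=H$ and $L_1h'=\frac12h'$, and $\Bop H=\Bop h'=0$ at $R$. Both functions are positive, so $\lambda_{0,1}=1$ and $\lambda_{1,1}=\frac12$. Let $\phi$ be the second eigenfunction of $L_0$. Applying \eqref{eq:picone} with $\psi=h$ to the part of $\phi$ beyond its zero, we get $\lambda_{0,2}<0$.

\emph{Step 2: degree $2$.} The operator $(y_1-2\partial_1)\partial_2$ commutes with $L$. Applying it to a radial solution of $L_0g=(\frac12-\Lambda)g$ we find that
\begin{equation}\label{eq:ladder}
g^\sharp=2\Lambda g+\frac{2N}rg'\quad\text{solves}\quad L_2g^\sharp=(\tfrac12-\Lambda)g^\sharp,\qquad
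\Bop g^\sharp=2\Lambda\Bop g-\frac{2N\Lambda}Rg-\frac{2N}{R^2}g'\ \text{ at }R .
\end{equation}
For the last formula we used $g''=-\mu g'-\Lambda g$ at $R$. In particular $h^\sharp=h+2Nh'/r$ is positive and $L_2h^\sharp=0$. Also $L_2r^2=-\frac12r^2$. With $\nu=N-R^2/2>1$,
\[
\frac{\Bop h^\sharp}{h^\sharp}=-\frac\nu{NR},\qquad\frac{\Bop r^2}{r^2}=\frac{1+\nu}R\qquad\text{at }R .
\]
Taking $g=\psi=r^2$ in \eqref{eq:picone} gives $\lambda_{2,1}>-\frac12$. For $s=\frac1{2N+1}$ the geometric mean $\psi=(h^\sharp)^{1-s}r^{2s}$ satisfies $L_2\psi\le-\frac s2\psi$ and $\Bop\psi/\psi=s(1-\nu)/R<0$ at $R$. Hence $\lambda_{2,1}\le-\frac s2$. We set $\sigma=-\lambda_{2,1}$. It remains to prove that $\lambda_{0,2}<\lambda_{2,1}$.

\emph{Step 3: a bound for $\lambda_{0,2}$.} Let $k=\mu/R=(N-1)/R^2-\frac12$. We claim that
\begin{equation}\label{eq:l02}
\lambda_{0,2}<\tfrac12-k .
\end{equation}
By Step~1 this holds if $R^2\ge N-1$. That is the case when $N\ge3$. Indeed, $g=r-(N-1)/r$ satisfies $L_0g=(N-1)(N-3)r^{-3}\ge0$. If $R^2<N-1$, this gives $\qf_0(g^+)\ge0$, whereas \eqref{eq:picone} with $\psi=h$ gives $\qf_0(g^+)<0$.

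Now let $N=2$ and $R^2<1$. In terms of modified Bessel functions, $\mathsf U(-\frac12,1,z)$ is a positive multiple of $e^{z/2}\big(zK_1(\frac z2)-(1-z)K_0(\frac z2)\big)$. We use the inequalities $sK_1(s)<1$ and $K_0(s)>\log(2/s)-0.578$. At $z=\frac3{16}$ they show that the bracket is less than $2-\frac{13}{16}\cdot2.48<0$. Hence $R^2>\frac34$, and $\frac12<k<\frac56$. Let $r_1=2\sqrt k>R$ and $g=r^{2k}-r_1^{2k}$. Then
\[
L_0g-(\tfrac12-k)g=4k^2\big(r^{2k-2}-r_1^{2k-2}\big),
\]
so $\psi=|g|$ satisfies $L_0\psi<(\frac12-k)\psi$ on both sides of $r_1$. Moreover $\Bop\psi(R)<0$, because
\[
\Big(\frac{r_1}R\Big)^{2k}\le\frac{(10/3)^{5/6}}{R^2}<\frac{11}{4R^2}<1+\frac2{R^2}.
\]
By \eqref{eq:picone}, a nontrivial combination of $H$ and $\phi$ that vanishes at $r_1$ has Rayleigh quotient less than $\frac12-k$. This proves \eqref{eq:l02}.

\emph{Step 4: conclusion.} Normalize $\phi(R)=-1$, so that $\phi'(R)=\mu$, and let $\Lambda=\frac12-\lambda_{0,2}$. Then $\phi$ and $\phi^\sharp$ are positive for large $r$. By \eqref{eq:ladder} and \eqref{eq:l02}, $\Bop\phi^\sharp(R)=\frac{2N}R(\Lambda-k)>0$. If $\phi^\sharp>0$ on $[R,\infty)$, its Rayleigh quotient for $\qf_2$ is therefore larger than $\lambda_{0,2}$. Otherwise the part of $\phi^\sharp$ beyond its last zero has quotient $\lambda_{0,2}$, and it is not a first eigenfunction, since it vanishes somewhere. In both cases $\lambda_{2,1}>\lambda_{0,2}$.
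\end{proof}

\subsection{Weighted estimates}
Let $S(\tau)=e^{\tau L}$, and let $\Pi$ be the orthogonal projection onto the complement of $H,\partial_1h,\dots,\partial_Nh$. Let $-\sigma_2$ be the eigenvalue that follows $-\sigma$, and fix
\[
\sigma<\sigma'<\min\{\tfrac12,\ \sigma_2,\ \tfrac{11}{10}\sigma\}.
\]
For $j=1,2$ take a smooth radial function $\xi_j\ge1$ on $\R^N$, equal to $\omega^j$ for large $r$, with $\Bop\xi_j(R)\le-1$. If $K_1$ is large, $\Xi_j=e^{K_1\tau}\xi_j$ satisfies, for $\tau\ge0$,
\begin{equation}\label{eq:Xi}
(\partial_\tau-L)\Xi_j\ge1\ \text{ in }\R^N,\qquad\Bop\Xi_j\le-1\ \text{ on }\partial D .
\end{equation}

\begin{lemma}[Linear estimates]\label{lem:linear}
There is $C_0=C_0(N)$ such that, if $g\in C(\overline D)$ and $|g|\le M\omega$, then:
\begin{enumerate}
\item $|S(\tau)g|\le C_0e^{C_0\tau}M\omega$ for $\tau\ge0$;
\item if $|g|\le M'\omega$ in $\{r\ge2R\}$, then for $\tau\ge1$
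\[
|S(\tau)g|\le C_0\Big(e^{-\sigma'\tau}M'+\max_{0\le s\le\tau}\|S(s)g\|\Big)\omega .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The comparison principle holds for $H^1(\gamma)$ solutions, as one sees by testing with the positive part of the difference. Comparison with $\Xi_1$ gives (1).

For (2), call the maximum $M''$. Since $L\omega=2N+1-\omega/2$, there is $R_1\ge3R$ with $L\omega\le-\sigma'\omega$ for $r\ge R_1$. Local $L^2$--$L^\infty$ estimates \cite[Chapter~VI]{Li} give $|S(s)g|\le CM''$ for $r\le R_1$ and $1\le s\le\tau$. They also give $|S(s)g|\le C(M'+M'')$ for $r=R_1$ and $s\le1$. In $\{r>R_1\}$ we compare with a multiple of $(e^{-\sigma's}M'+M'')\omega$.
\end{proof}

\section{Barriers}\label{sec:barriers}

\subsection{Setting}
We make the following assumption on the reaction term.
\begin{itemize}
\item[(B)] $\beta$ is Lipschitz, positive on $(0,1)$ and zero elsewhere, $\int\beta=\frac12$, and $\liminf_{s\downarrow0}\beta(s)/s>0$.
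\end{itemize}
A \emph{solution} of \eqref{eq:Peps} is a bounded, nonnegative, continuous function on $\R^N\times[-1,\infty)$ that is a classical solution for $t>-1$. It is subcaloric, and it is caloric in $\{u>\ve\}$. If $u$ solves \eqref{eq:Peps}, then $\lambda^{-1}u(\lambda x,\lambda^2t)$ solves $(P_{\ve/\lambda})$. We always take $\ve<e^{-2}$, and we write
\[
\he=\ve\log\frac1\ve,\qquad\Err(\ve)=\ve\log^2\frac1\ve .
\]

Closeness to $V$ has to record that the hole is burnt, since a solution with $u\ge\ve$ does not react at all.

\begin{definition}\label{def:close}
For $v\ge0$, $w\in\R$ and $\eta\ge0$ we write
\[
v\approx_\ve w\pm\eta\qquad\text{if}\qquad w-\eta\le v\le\max\{w+\eta,\ve^2\}.
\]
A solution of \eqref{eq:Peps} is \emph{$\delta$-close} if $\he\le\delta$ and $u(\cdot,-1)\approx_\ve h\pm\delta\omega$ in $\R^N$.
\end{definition}

The relation $v\approx_\ve w\pm\eta$ implies $|v-w^+|\le\max\{\eta,\ve^2\}$. In it we may replace $w$ by $w'$ if we add $|w-w'|$ to $\eta$. When $w+\eta\le0$ we may replace $w$ by any $w'\le0$ at no cost. Thus the values of $w$ deep inside the hole play no role.

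\subsection{Inner profiles}
The next proposition is a quantitative form of the barriers of \cite{Pe}; compare \cite[Section~3]{FB}. We prove it in the form that we use.

\begin{proposition}[Comparison with strict super- and subsolutions]\label{prop:comp}
There are $K\ge1$ and $\ve_0>0$, depending only on $\beta$, with the following property. Let $u$ solve \eqref{eq:Peps} with $\ve\le\ve_0$. Let $Q=B\times(t_1,t_2]$, where $B$ is a ball and $t_1\ge-1$, and let $W\in C(\overline Q)\cap C^{2,1}(Q)$.
\begin{enumerate}
\item[(a)] Assume that $W_t\ge\Delta W$ where $W\ge-K\he$, that $|\nabla W|\le1-\ve$ where $|W|\le K\he$, and that $u\le\max\{W,\ve^2\}$ on the parabolic boundary. Then $u\le\max\{W+K\he,\ve^2\}$ in $Q$.
\item[(b)] Assume that $W_t\le\Delta W$ where $W>0$, that $|\nabla W|\ge1+\ve$ where $0<W\le K\he$, and that $u\ge W$ on the parabolic boundary. Then $u\ge W-K\he$ in $Q$.
\end{enumerate}
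\end{proposition}

\begin{proof}
Let $F(s)=2\int_0^s\beta$, so that $F(1)=1$. By (B), $F(s)-F(q)\ge c(s^2-q^2)$ for $0\le q\le\frac14$ and $q\le s\le1$. If $\Theta\in C^{1,1}$ and $Z=\ve\Theta(W/\ve)$, then almost everywhere
\begin{equation}\label{eq:basic}
Z_t-\Delta Z+\frac1\ve\beta\Big(\frac Z\ve\Big)=\Theta'\,(W_t-\Delta W)+\frac1\ve\big(\beta(\Theta)-\Theta''|\nabla W|^2\big).
\end{equation}
We use the maximum principle for strong solutions \cite[Chapter~VII]{Li}.

(a) Let $G=(1-F(\ve))^{1/2}$, which is at least $1-\ve$ for $\ve$ small. Set $\Theta(s)=s$ for $s\ge1$. Solve $G\Theta'=(F(\Theta)-F(\ve))^{1/2}$ backwards, until $\Theta$ takes the value $\ve$ at a point $s_0$, and set $\Theta=\ve$ for $s\le s_0$. Then
\[
1-s_0\le C\int_\ve^1\frac{ds}{\sqrt{s^2-\ve^2}}\le K\log\frac1\ve .
\]
Moreover $\Theta\in C^{1,1}$, $0\le\Theta'\le1$, and $G^2\Theta''=\beta(\Theta)$ for $s>s_0$. By \eqref{eq:basic}, $Z$ is a supersolution, and $\max\{W,\ve^2\}\le Z\le\max\{W+K\he,\ve^2\}$.

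(b) Let $G=(1+\ve^2)^{1/2}$, and solve $G\Theta'=(F(\Theta)+\ve^2)^{1/2}$ on $\R$ with $\Theta(0)=0$. Then $0<\Theta'\le1$ and $G^2\Theta''=\beta(\Theta)$. The value $1$ is reached at a point $s_1\le K\log(1/\ve)$, and $\Theta'=1$ beyond it. Hence $W-K\he\le Z\le W^+$. Where $Z>u$ we have $W>0$, and there $Z$ is a subsolution by \eqref{eq:basic}. Therefore $Z\le u$.
\end{proof}

\subsection{Away from the hole, and after it has closed}
To localize barriers we subtract a multiple of the caloric function
\[
\Psi(x,t)=e^{t+1}\sum_{i=1}^N\cosh x_i,\qquad|t|\le1 .
\]
It satisfies $\Psi\ge\max\{1,\frac12e^{|x|/\sqrt N}\}$ and $\sqrt N|\nabla\Psi|\ge\Psi-Ne^2$. Hence, with $M_0=5\sqrt N+Ne^2$,
\begin{equation}\label{eq:Psi}
0<\eta\le1,\quad\eta\Psi\ge M_0\quad\Longrightarrow\quad|\nabla(\eta\Psi)|\ge5 .
\end{equation}
So the artificial front created by the subtraction is steep, as Proposition~\ref{prop:comp}(b) requires. From now on $C_0$ denotes constants that depend only on $N$ and $\beta$.

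\begin{lemma}[The far field]\label{lem:far}
If $\delta$ is small and $u$ is $\delta$-close, then for $|t|\le1$
\[
u\le C_0\,\omega(x)\ \text{ in }\R^N,\qquad|u-U|\le C_0\,\delta|x|^2\ \text{ for }|x|\ge\delta^{-1/20}.
\]
\end{lemma}

\begin{proof}
The first bound follows by comparison with $2\omega(x)+4N(t+1)$.

Let $\rho=|\bar x|\ge\delta^{-1/20}$ and $Q=B_{\rho/2}(\bar x)\times(-1,1]$. In $Q$ the function $U$ is caloric, $c_*\rho/4\le U\le2\rho$, and $\omega\le4\rho^2$. Let
\[
W^\pm=U\pm\big(4\delta\rho^2+\delta\Psi(x-\bar x,t)\big).
\]
On the lateral boundary $\delta\Psi\ge\rho^{-20}\Psi\ge\rho^3$. So $W^-\le u\le W^+$ on the parabolic boundary. Since $u$ is subcaloric, $u\le W^+$ in $Q$, which is the upper bound at $\bar x$.

If $4\delta\rho^2\ge c_*\rho/8$, then $U\le C_0\delta\rho^2$ and the lower bound is trivial. Otherwise, where $W^-\le1$ we have $\delta\Psi\ge c_*\rho/8-1\ge M_0$, and so $|\nabla W^-|\ge4$. Proposition~\ref{prop:comp}(b) gives $u\ge W^--K\delta$.
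\end{proof}

Let $d(x,t)=(|x|^2+|t|)^{1/2}$ and $\mathcal O=\{|x|^2\ge-4Nt\}$. This set contains $\{t\ge0\}$, and $U>0$ in $\mathcal O\setminus\{(0,0)\}$.

\begin{lemma}[The hole is filled]\label{lem:fill}
There is $c_0>0$ such that, if $\delta$ is small and $u$ is $\delta$-close, then $u\ge c_0$ at the points of $\mathcal O$ with $d\ge1$, $|t|\le1$ and $|x|\le\delta^{-1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: large $|x|$.} Let $L_0\le\rho=|\bar x|\le\delta^{-1/2}$, with $L_0=L_0(N)$ large. Then $u(\cdot,-1)\ge c_*\rho/8$ in $B_{\rho/2}(\bar x)$. By \eqref{eq:Psi}, Proposition~\ref{prop:comp}(b) applies in $B_{\rho/2}(\bar x)\times(-1,1]$ to $c_*\rho/8-\Psi(x-\bar x,t)$. It gives $u(\bar x,t)\ge1$.

\emph{Step 2: a delayed solution.} Let $s=\frac1{8N}$. We fix a small $\eta>0$, and then take $\delta$ with $K\delta\le\eta^3$. Let $\rho=\eta^{-1/4}$ and $t_1=s-\eta^2$. For $|z|=2R\eta$ consider
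\[
W=(1+\eta)V(x-z,t-s)-\eta^3\Psi\qquad\text{in }B_\rho\times(-1,t_1].
\]
It is caloric where it is positive, and it is negative on the lateral boundary. Recall that $V_t=H/\sqrt{-t}$, with $H\ge c/r$ in $D$. Hence, at the points where $t=-1$ and $W>0$,
\[
W\le h(x)-\frac c\rho+C\eta\rho\le h(x)-\delta\omega(x)\le u .
\]

Suppose that $0<W\le\eta^3$ at some point. If $\eta^3\Psi\ge M_0$, then $|\nabla W|\ge3$. If not, $V\le M_0+1$, so $|x|\le C$ by \eqref{eq:U}. Then $\Psi+|\nabla\Psi|\le C$ and $0<V\le C\eta^3$. Since $\sqrt{s-t}\ge\eta$, this gives $|\nabla V|\ge1-C\eta^2$, and $|\nabla W|\ge1+\eta/2$.

So $u\ge W-\eta^3$ by Proposition~\ref{prop:comp}(b). For each $x$ we choose $z$ opposite to $x$, and \eqref{eq:U} yields
\begin{equation}\label{eq:fill}
u\ge c_*\big(|x|+2R\eta-R\sqrt{s-t}\big)-2\eta^3\Psi\qquad\text{in }B_\rho\times[-1,t_1].
\end{equation}
A point of $\mathcal O$ with $d\ge1$ and $t\le s$ has $|x|^2\ge\frac12$, and hence $|x|^2\ge\frac14+2Nt^-\ge R^2(s-t)$. If also $|x|\le L_0$ and $t\le t_1$, then $u\ge c_*R\eta$ there.

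\emph{Step 3: later times.} In $B_\rho\times(t_1,1]$ let $W=U(x,t-t_1)+c_*R\eta-2\eta^3\Psi$. It is caloric and negative on the lateral boundary, and it lies below $u$ at $t=t_1$ by \eqref{eq:fill}. Where $W\le\eta^3$ we have $2\eta^3\Psi\ge M_0$, for otherwise $|x|\le C$ and $W\ge c_*R\eta-C\eta^3$. Proposition~\ref{prop:comp}(b) gives $u\ge c_*R\eta/2$ for $|x|\le L_0$ and $t_1\le t\le1$.
\end{proof}

\subsection{Linearization for rough data}
A function on $\overline D$ will be extended to the hole as a constant along rays, and by $0$ at the origin, unless another extension is specified. With this convention let
\[
\mathcal S[g](x,t)=\sqrt{-t}\,\big(S(\tau)g\big)(y).
\]
For a $\delta$-close solution we write, in $D$,
\begin{equation}\label{eq:decomp}
f=u(\cdot,-1)-h=aH+b\cdot\nabla h+g,\qquad g=\Pi f,\quad a\in\R,\quad b\in\R^N .
\end{equation}
Then $|f|\le\delta\omega$, $|a|+|b|\le C_0\delta$ and $|g|\le C_0\delta\omega$.

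\begin{proposition}[Linearization]\label{prop:lin}
Let $0<\lambda\le\frac14$. There are $\delta_1,C>0$, depending only on $N,\beta,\lambda$, such that the following holds if $u$ is $\delta$-close and $\delta\le\delta_1$. We write $\mathfrak r=\delta^{11/10}+\he$.
\begin{enumerate}
\item $u\approx_\ve V\pm C\delta\omega(x)$ for $-1\le t\le-\lambda^4/4$.
\item For $-2\lambda^2\le t\le-\lambda^4/2$, the translate $\tilde u(x,t)=u(x-b,t-a)$ satisfies
\begin{alignat*}{2}
&\tilde u\approx_\ve V+\mathcal S[g]\pm C\mathfrak r\,\omega(x)&\qquad&\text{if }|x|\le2\delta^{-1/20},\\
&|\tilde u-V|\le C_0\delta|x|^2&&\text{if }|x|\ge2\delta^{-1/20},
\end{alignat*}
where $C_0$ does not depend on $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $Q=B_\rho\times(-1,-\lambda^4/4]$ with $\rho=\delta^{-1/4}$, and we set $\kappa=\delta^{1/5}$. In $Q$ the weights $\omega(x)$ and $\omega(y)$ are comparable.

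\emph{Step 1: the data near the front.} Let $0\le\zeta\le1$ be continuous, with $\zeta=0$ for $r\le R+\kappa$ and $\zeta=1$ for $r\ge R+2\kappa$. Take $C_1$ such that $C_1H\ge2\omega$ on $[R,2R]$, and set
\[
f^\pm=\zeta f\pm C_1\delta(1-\zeta)H,\qquad\phi^\pm=S(\tau)f^\pm .
\]
Then $f^-\le f\le f^+$. The differences $f^\pm-f$ vanish for $r\ge2R$, and $\|f^\pm-f\|\le C\delta\kappa^{1/2}$. Lemma~\ref{lem:linear} gives, in $D$,
\begin{equation}\label{eq:phipm}
|\phi^\pm|\le C\delta\omega\ \text{ for }\tau\ge0,\qquad|\phi^\pm-S(\tau)f|\le C\delta^{11/10}\omega\ \text{ for }\tau\ge1 .
\end{equation}
The functions $\phi^\pm$ are continuous up to $\tau=0$ and smooth for $\tau>0$.

The difference $\phi^\pm\mp C_1\delta e^\tau H$ solves \eqref{eq:lin} and has zero datum in $\{R\le r\le R+\kappa\}$. There we continue it by zero to $\tau<0$, and apply the Schauder estimates for the oblique derivative problem at scale $\kappa$ \cite[Chapter~IV]{Li}. We obtain
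\begin{equation}\label{eq:der}
|\partial_\tau^jD^i\phi^\pm|\le C\delta\kappa^{-i-2j}\qquad(i+2j\le3)
\end{equation}
for $R\le r\le R+\kappa/2$, up to $\tau=0$.

In this proof we extend $\phi^\pm$ to the hole by the reflection
\[
\phi^\pm\big((R-s)\vartheta\big)=\sum_{j=1}^4c_j\phi^\pm\big((R+js)\vartheta\big),\qquad\sum_{j=1}^4c_j(-j)^i=1\quad(0\le i\le3),
\]
multiplied by a smooth cut-off that equals $1$ for $s\le\kappa/16$ and $0$ for $s\ge\kappa/8$. Then $|\phi^\pm|\le C\delta$ in the hole. For $|r-R|\le\kappa/16$ the derivatives in \eqref{eq:der} are continuous and satisfy that bound.

\emph{Step 2: the barriers.} With $C_2=1+2\mu K/\lambda^2$ let
\[
\chi^\pm=\phi^\pm\pm\big(\delta^{5/4}\Xi_2+C_2\he\,\Xi_1\big),\qquad w^\pm=h+\chi^\pm,\qquad W^\pm=\sqrt{-t}\,w^\pm .
\]
In $Q$ we have $|\chi^\pm|\le C\delta\omega^2\le C\delta^{1/4}(1+r)$. Consequently there is a shell $\Sigma=\{|r-R|\le C\delta\}$ such that $W^\pm>K\he$ on its outer side and $W^\pm<-K\he$ on its inner side. Its width is much smaller than $\kappa$, and we enlarge its constant when necessary.

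\emph{Step 3: the equation.} The function $(\partial_\tau-L)\phi^\pm$ vanishes in $D$. By \eqref{eq:der} it is bounded in $\Sigma$ by $C\delta^2\kappa^{-3}=C\delta^{7/5}$, which is less than $\delta^{5/4}$. By \eqref{eq:Xi}, $\pm(\partial_\tau-L)w^\pm\ge0$ in $D\cup\Sigma$.

\emph{Step 4: the gradient.} In $\Sigma$ we have $h'=1-\mu h+O(\delta^2)$ and $h=w^\pm-\chi^\pm$. Hence
\[
|\nabla w^\pm|=h'+\chi^\pm_r+O(\delta^2\kappa^{-2})=1-\mu w^\pm+\Bop\chi^\pm(Ry/r,\tau)+O(\delta^{8/5}).
\]
On $\partial D$ we have $\Bop\phi^\pm=0$. Where $|W^\pm|\le K\he$ we have $|w^\pm|\le2K\he/\lambda^2$, and so, by \eqref{eq:Xi},
\[
\pm\big(|\nabla W^\pm|-1\big)\le\frac{2\mu K}{\lambda^2}\he-\delta^{5/4}-C_2\he+C\delta^{8/5}\le-\ve .
\]

\emph{Step 5: the parabolic boundary.} On $|x|=\rho$, Lemma~\ref{lem:far} and \eqref{eq:phipm} give $|u-V|+|\phi^\pm|\le C\delta\rho^2$, while $\delta^{5/4}\Xi_2\ge\delta^{-1/4}\cdot\delta\rho^2$. So $W^-\le u\le W^+$ there. At $t=-1$ the same holds in $D$, because $f^-\le f\le f^+$. In $\Sigma\setminus D$ at $t=-1$,
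\[
\pm\phi^\pm\ge2\delta\omega(R)-C\delta^2/\kappa\ge\delta\omega ,
\]
and further inside both $w^-$ and $h+\delta\omega$ are negative. Thus $W^-\le u\le\max\{W^+,\ve^2\}$ on the whole parabolic boundary. Proposition~\ref{prop:comp} gives
\[
W^--K\he\le u\le\max\{W^++K\he,\ve^2\}\qquad\text{in }Q .
\]

\emph{Step 6: conclusion.} If $|x|\le3\delta^{-1/20}$, then $\delta^{5/4}\Xi_2\le C\delta^{11/10}\omega$. This proves (1) for such $x$, and Lemma~\ref{lem:far} proves it for the others. For $\tau\ge1$, \eqref{eq:phipm} gives
\[
u\approx_\ve V+\mathcal S[f]\pm C\mathfrak r\,\omega\qquad\text{if }|x|\le3\delta^{-1/20}.
\]
Here we used that in $\Sigma$ the reflection and the extension along rays differ by $O(\delta^2/\kappa)$, and that the values on the inner side of $\Sigma$ are irrelevant.

By \eqref{eq:decomp} and Proposition~\ref{prop:spec}, $\mathcal S[f]=aV_t+b\cdot\nabla V+\mathcal S[g]$ in $D$, and the same holds in $\Sigma$ up to $O(\delta^2)$. The second derivatives of $V$ in $(x,t)$ are bounded on our time interval, so
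\[
V+\mathcal S[f]=V(x+b,t+a)+\mathcal S[g]+O(\delta^2)\qquad\text{in }D\cup\Sigma .
\]
By Lemma~\ref{lem:linear}(1) and local estimates for the heat equation, $\mathcal S[g]$ has local Lipschitz constant $C\delta\omega$ in $(x,t)$ for $\tau\ge1$ and $r\ge R/2$. Translating by $(b,a)$ therefore changes it by $O(\delta^2\omega)$, and this proves the first line of (2). The second line follows from Lemma~\ref{lem:far}, since $|\nabla U|+|U_t|\le C_0$ for large $|x|$.
\end{proof}

\section{Stability of focusing}\label{sec:main}

\subsection{Main result}
Let $\Pi_1$ be the orthogonal projection onto the eigenspace $E$ of Proposition~\ref{prop:spec}.

\begin{theorem}[Stability, uniformly in the activation energy]\label{thm:main}
Assume (B). There are $\delta_*,C_*,C>0$, depending only on $N$ and $\beta$, with the following property. Let $\Err(\ve)\le\delta\le\delta_*$, and let $u$ be a solution of \eqref{eq:Peps} such that
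\begin{equation}\label{eq:data}
h-\delta\omega\le u(\cdot,-1)\le\max\{h+\delta\omega,\ve^2\}\qquad\text{in }\R^N .
\end{equation}
Then there are $x_*\in\R^N$, $T\in\R$ and $\varphi\in E$, with
\[
|x_*|+|T|\le C\delta,\qquad\big\|\varphi-\Pi_1\big(u(\cdot,-1)-h\big)\big\|\le C\delta^{11/10},
\]
for which the following holds. Let $v_\varrho(y)=\varrho^{-1}u(x_*+\varrho y,T-\varrho^2)$ and $d=d(x-x_*,t-T)$.
\begin{enumerate}
\item If $C_*\ve\le\varrho\le\frac12$, then in $\R^N$
\[
v_\varrho\approx_{\ve/\varrho}h\pm C\big(\delta\varrho^{2\sigma}+\Err(\ve/\varrho)\big)\omega .
\]
\item For the same values of $\varrho$ and $|y|\le2R$,
\[
v_\varrho\approx_{\ve/\varrho}h+\varrho^{2\sigma}\varphi\pm C\big(\delta\varrho^{2\sigma'}+\Err(\ve/\varrho)\big).
\]
\item If $C_*\ve\le d\le\frac12$ and $|x-x_*|^2\ge4N(T-t)$, then $u(x,t)\ge c_0d>\ve$.
\item If $d\le\frac12$, then
\[
|u(x,t)-U(x-x_*,t-T)|\le C\Big(\delta\,d^{1+2\sigma}+\ve\log^2\Big(2+\frac d\ve\Big)\Big).
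\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1. From one scale to the next.} Let $\lambda\le\frac14$, $\tau_0=2\log(1/\lambda)$ and $\theta=\lambda^{2\sigma}$. Consider a $\delta$-close solution for which $A\|g\|\le\delta$ in \eqref{eq:decomp}, where $A$ is to be chosen. Let
\[
u'(x,t)=\lambda^{-1}u(\lambda x-b,\lambda^2t-a),\qquad f'=u'(\cdot,-1)-h .
\]
This is a solution of $(P_{\ve/\lambda})$, and $\ve^2/\lambda\le(\ve/\lambda)^2$. Proposition~\ref{prop:lin}(2) at $t=-\lambda^2$ gives
\begin{equation}\label{eq:step}
\begin{aligned}
&u'(\cdot,-1)\approx_{\ve/\lambda}h+S(\tau_0)g\pm C\mathfrak r\,\omega&&\text{if }\lambda|y|\le2\delta^{-1/20},\\
&|f'|\le C_0\lambda\delta\omega&&\text{otherwise.}
\end{aligned}
\end{equation}
Since $\|S(s)g\|\le e^{-\sigma s}\|g\|$, Lemma~\ref{lem:linear}(2) gives $|S(\tau_0)g|\le C_0(\lambda^{2\sigma'}+A^{-1})\delta\omega$. We now fix $\lambda$ and $A$ so that
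\[
C_0\lambda\le C_0\lambda^{2\sigma'}\le\frac\theta2,\qquad\frac{C_0}A\le\frac\theta2 .
\]
The region in the second line of \eqref{eq:step} has negligible Gaussian weight, so
\begin{equation}\label{eq:L2}
\|f'-S(\tau_0)g\|\le C\mathfrak r .
\end{equation}
It follows that, for some $C_3\ge1/\lambda$, the solution $u'$ is $\delta'$-close and $A\|\Pi f'\|\le\delta'$, where
\[
\delta'=\theta\delta+C_3\big(\delta^{11/10}+\he\big).
\]

\emph{Step 2. The iteration.} The solution of the theorem satisfies the hypotheses of Step~1 with $\delta_0=C\delta$ in place of $\delta$. Let $\ve_k=\ve\lambda^{-k}$. Let $\ve_*\le\lambda^2$ be a small constant, and let $n$ be the last index with $\ve_n\le\ve_*$. For $k\le n$ we have $\he_{k+1}\ge2\he_k$. Define
\[
\mathfrak r_k=\delta_k^{11/10}+\he_k,\qquad\delta_{k+1}=\theta\delta_k+C_3\mathfrak r_k .
\]
Let $q_0=\delta_0$ and $q_{k+1}=\theta q_k+2C_3q_k^{11/10}$. If $\delta_*$ is small, then $q_k\le2\delta_0\theta^k$, because $\sum\theta^{k/10}$ converges. If $\ve_*$ is small, induction gives $\delta_k\le q_k+2C_3\he_k$. Thus
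\begin{equation}\label{eq:deltak}
\delta_k\le C(\delta\theta^k+\he_k),\qquad\mathfrak r_k\le C\big((\delta\theta^k)^{11/10}+\he_k\big)\qquad(k\le n),
\end{equation}
with $C$ independent of $\ve_*$. In particular we may assume that $\delta_k\le\delta_1$, where $\delta_1$ in this inequality is the threshold of Proposition~\ref{prop:lin}.

So Step~1 can be applied for $k=0,\dots,n$. It produces solutions
\[
u_k(x,t)=\lambda^{-k}u(x_k+\lambda^kx,T_k+\lambda^{2k}t),\qquad x_{k+1}=x_k-\lambda^kb_k,\quad T_{k+1}=T_k-\lambda^{2k}a_k,
\]
where $(x_0,T_0)=(0,0)$, and $a_k,b_k,g_k$ are given by \eqref{eq:decomp} for $u_k$. We set $(x_*,T)=(x_{n+1},T_{n+1})$. Projecting \eqref{eq:L2} we get
\begin{equation}\label{eq:rec}
|a_{k+1}|+|b_{k+1}|+\|g_{k+1}-S(\tau_0)g_k\|\le C\mathfrak r_k .
\end{equation}
Note that $\lambda^{j-k}\he_j\le\he_k$ for $j\ge k$, and that $n-k+1\le C\log(1/\ve_k)$. Hence
\begin{equation}\label{eq:centre}
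\frac{|x_*-x_{k+1}|}{\lambda^k}+\frac{|T-T_{k+1}|}{\lambda^{2k}}\le C\sum_{j=k}^n\lambda^{j-k}\mathfrak r_j\le C\eta_k,\qquad\eta_k=(\delta\theta^k)^{11/10}+\Err(\ve_k).
\end{equation}
The numbers $\eta_k$ are as small as we wish if $\delta_*$ and $\ve_*$ are small. Taking $k=0$ gives $|x_*|+|T|\le C\delta$.

\emph{Step 3. The leading mode.} Let $\bar k$ be the last $k\le n$ with $\he_k\le(\delta\theta^k)^{11/10}$, or $\bar k=0$ if there is none. Set $\varphi=\theta^{-\bar k}\Pi_1g_{\bar k}$. By \eqref{eq:rec},
\[
\big\|\theta^{-j-1}\Pi_1g_{j+1}-\theta^{-j}\Pi_1g_j\big\|\le C\theta^{-j}\mathfrak r_j .
\]
By \eqref{eq:deltak}, $\mathfrak r_j\le C(\delta\theta^j)^{11/10}$ for $j<\bar k$, and $\mathfrak r_j\le C\he_{j+1}$ for $\bar k\le j<n$. Summing between $k$ and $\bar k$ we obtain
\[
\|\Pi_1g_k-\theta^k\varphi\|\le C(\delta\theta^k)^{11/10}\ \text{ if }k\le\bar k,\qquad\|\Pi_1g_k-\theta^k\varphi\|\le C\he_k\ \text{ if }\bar k<k\le n .
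\]
For $k=0$ this is the bound for $\varphi$ in the statement.

On the range of $\Pi-\Pi_1$ the operator $S(\tau_0)$ has norm $\lambda^{2\sigma_2}$. So the component of $g_k$ in that range has norm at most $C\delta\lambda^{2\sigma_2k}+C\sum_{j<k}\lambda^{2\sigma_2(k-j)}\mathfrak r_j$. By the choice of $\sigma'$,
\begin{equation}\label{eq:mode}
\|g_k-\theta^k\varphi\|\le C\big(\delta\lambda^{2\sigma'k}+\he_k\big)\qquad(k\le n).
\end{equation}

\emph{Step 4. Items (1) and (2).} Take $C_*\ge1/\ve_*$. For $\lambda\le\varrho\le\frac12$ both items follow from Proposition~\ref{prop:lin}(1), since $|x_*|+|T|+\|\varphi\|\le C\delta$.

Otherwise $\lambda^{k+2}\le\varrho\le\lambda^{k+1}$ for some $0\le k\le n$. Let $s=\varrho\lambda^{-k}$, and let $\tilde u_k$ be the translate of $u_k$ in Proposition~\ref{prop:lin}. By \eqref{eq:centre},
\[
v_\varrho(y)=s^{-1}\tilde u_k(\bar x+sy,\bar t-s^2),\qquad|\bar x|+|\bar t|\le C\eta_k .
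\]
The time $\bar t-s^2$ lies in $[-2\lambda^2,-\lambda^4/2]$, so Proposition~\ref{prop:lin}(2) applies. The shift by $(\bar x,\bar t)$ changes $V$ by at most $C\eta_k$. Moreover $|\mathcal S[g_k]|\le C\delta_k\omega$, $\ve_k^2/s\le(\ve/\varrho)^2$ and $\Err(\ve_k)\le\Err(\ve/\varrho)$. With \eqref{eq:deltak} this proves (1).

On bounded sets, local $L^2$--$L^\infty$ estimates give
\[
\mathcal S[g_k](x,t)=\theta^k(-t)^{\frac12+\sigma}\varphi\big(x/\sqrt{-t}\big)+O\big(\|g_k-\theta^k\varphi\|\big).
\]
Since $\theta^ks^{2\sigma}=\varrho^{2\sigma}$, and $\varphi$ is locally Lipschitz in $\{r\ge R/2\}$, \eqref{eq:mode} proves (2).

\emph{Step 5. Item (3).} Translate $(x_*,T)$ to the origin. By (1), for $C_*\ve\le\varrho\le\frac12$ the solution $\varrho^{-1}u(\varrho x,\varrho^2t)$ is $\bar\delta$-close, with $\bar\delta=C(\delta+\Err(\ve/\varrho))$. We decrease $\delta_*$ and increase $C_*$ so that Lemmas~\ref{lem:far} and \ref{lem:fill} apply to all these solutions, and $c_0C_*>1$. Lemma~\ref{lem:fill} with $\varrho=d$ gives (3).

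\emph{Step 6. Item (4).} Let $d_1=\sqrt{4N+1}\,C_*\ve$. If $d\le d_1$, then $u+U\le C\ve$, by Lemma~\ref{lem:far} at the scale $d_1$ and \eqref{eq:U}. If $d\ge d_1$ and $|x|^2\le-4Nt$, then $\sqrt{-t}\ge C_*\ve$, and for $t\ge-\frac14$ the estimate follows from (1).

It remains to treat the set
\[
\mathcal G=\big\{|x|^2>-4Nt,\ \ d>d_1,\ \ |t|<\tfrac14,\ \ |x|<\bar\delta^{-1/20}\big\},
\]
where now $\bar\delta\le C\delta$ corresponds to $\varrho=\frac12$. In $\mathcal G$ we have $u>\ve$, by (3) and by Lemma~\ref{lem:fill} at the scale $\frac12$. So $u-U$ is caloric there. The polynomial $P=|x|^2+2Nt$ is caloric, and $d^2/4\le P\le2Nd^2$ in $\mathcal O$. The function
\[
\Gamma=\delta\big(P^{\frac12+\sigma}+P\big)+\ve\log^2\Big(e+\frac P{\ve^2}\Big)
\]
is a concave function of $P$, because $\sigma<\frac12$. It is therefore supercaloric in $\mathcal G$.

We have $|u-U|\le C\Gamma$ on the parabolic boundary of $\mathcal G$. On $\{d=d_1\}$ and on the paraboloid this has just been shown. At $t=-\frac14$ it follows from (1), and on $|x|=\bar\delta^{-1/20}$ from Lemma~\ref{lem:far} at the scale $\frac12$. The maximum principle gives $|u-U|\le C\Gamma$ in $\mathcal G$, which is (4) when $d\le\frac12$. \qed

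\subsection{The free boundary problem}
Bounded families of solutions of \eqref{eq:Peps} are locally equicontinuous for $t>-1$ \cite{CV,CLW}, so every bounded continuous datum has limit solutions. The next theorem applies to each of them; uniqueness is not needed.

\begin{theorem}[Holes close at round points]\label{thm:limit}
Assume (B), let $0<\delta\le\delta_*$, and let $u_0\ge0$ be bounded and continuous, with
\[
h-\delta\omega\le u_0\le(h+\delta\omega)^+\qquad\text{in }\R^N .
\]
Let $u$ be a locally uniform limit in $\{t>-1\}$ of solutions of $(P_{\ve_j})$, $\ve_j\to0$, whose data at $t=-1$ satisfy \eqref{eq:data} and tend to $u_0$ uniformly (for instance, are equal to $u_0$). Then there are a point $(x_*,T)$ and a spherical harmonic $Y$ of degree two, with $|x_*|+|T|+\max|Y|\le C\delta$, such that in the set where $d=d(x-x_*,t-T)\le\frac12$:
\begin{enumerate}
\item $|u(x,t)-U(x-x_*,t-T)|\le C\delta\,d^{1+2\sigma}$; in particular
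\[
u(x,T)=c_*|x-x_*|+O\big(\delta|x-x_*|^{1+2\sigma}\big);
\]
\item if $t<T$ and $x=x_*+\sqrt{T-t}\;r\vartheta$, with $r\ge0$ and $|\vartheta|=1$, then
\begin{align*}
u(x,t)&=0\qquad\text{if }\ r\le R-(T-t)^\sigma Y(\vartheta)-C\delta(T-t)^{\sigma'},\\
u(x,t)&>0\qquad\text{if }\ r\ge R-(T-t)^\sigma Y(\vartheta)+C\delta(T-t)^{\sigma'};
\end{align*}
\item if $t\ge T$, then $u\ge c_0d$.
\end{enumerate}
There are compactly supported Lipschitz data, with $\delta$ arbitrarily small, for which $Y\ne0$. Hence the exponent $\sigma$ cannot be increased.
\end{theorem}

\begin{proof}
\emph{The limit.} Along a subsequence, the points $(x_*,T)$ and the functions $\varphi=\psi_*Y$ of Theorem~\ref{thm:main} converge. All the estimates pass to the limit, with the terms in $\ve$ removed. This gives (1) and (3).

With $\varrho=\sqrt{T-t}$ it also gives
\[
h+\varrho^{2\sigma}\varphi-C\delta\varrho^{2\sigma'}\le v_\varrho\le\big(h+\varrho^{2\sigma}\varphi+C\delta\varrho^{2\sigma'}\big)^+\qquad\text{for }r\le2R .
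\]
For $|r-R|\ge C\delta\varrho^{2\sigma}$ the functions $h+\varrho^{2\sigma}\varphi\pm C\delta\varrho^{2\sigma'}$ have the sign of $h$. For the other values of $r$,
\[
h+\varrho^{2\sigma}\varphi=r-R+\varrho^{2\sigma}Y+O(\delta^2\varrho^{4\sigma}).
\]
Since $\sigma'<2\sigma$, this proves (2) for $r\le2R$. For $r>2R$ positivity follows from Theorem~\ref{thm:main}(1) if $r\le2\sqrt N$, and from Theorem~\ref{thm:main}(3) otherwise.

\emph{Optimality.} Let $0\ne\varphi_0\in E$ and $u_0=(h+\eta\varphi_0-\eta^2\omega)^+$, with $\eta$ small. This function is Lipschitz and has compact support, because $\varphi_0=O(r^{1+2\sigma})$. It satisfies the hypothesis with $\delta=C\eta$. Since $\Pi_1(u_0-h)=\eta\varphi_0+o(\eta)$, Theorem~\ref{thm:main} gives $\varphi=\eta\varphi_0+o(\eta)\ne0$.
\end{proof}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item \emph{The hypothesis is local.} Let $u_0\ge0$ be bounded, with Lipschitz constant $M$. If $u_0=0$ in $B_{R-\eta}$ and $|u_0-h^+|\le\eta$ in $B_{1/\eta}$, then the hypothesis holds with $\delta=C(N,M)\eta$. There may be other fronts outside $B_{1/\eta}$. By scaling, it is enough that the hypothesis holds around one point, at one time and at one scale.
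\item \emph{Tangent flows.} By Theorem~\ref{thm:limit}(1), the parabolic rescalings of $u$ at $(x_*,T)$ converge to $U$ at a power rate, for negative and positive times. No Type I assumption is made. A conical singularity of \eqref{eq:P} thus persists under all small perturbations of the data in the above sense.
\item \emph{The logarithms.} One factor $\log(d/\ve)$ in Theorem~\ref{thm:main} is the length of the profiles in Proposition~\ref{prop:comp}. The other is the number of scales over which the centre can drift in \eqref{eq:centre}. We do not claim that either is necessary.
\end{enumerate}
\end{remark}

\section{Conclusions}

In every dimension $N\ge2$ the self-similar focusing solution of \eqref{eq:P} is stable without symmetry, up to translations in space and time. Together with \cite{BHL,LMZ}, this decides the stability of the three radial profiles with connected positivity set and at most linear growth: the ball and the exterior profile are stable, and the annulus is not. The slowest decaying perturbation of a closing hole is an ellipsoidal one, and at finite activation energy the same description holds until the radius of the hole is a fixed multiple of $\ve$.

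The argument relies on the comparison principle, and so on the assumption of unit Lewis number. It locates the front but does not prove that it is smooth. We leave open: (i) whether every convex hole that closes at a point becomes round; (ii) the pinching of a thin burnt tube, modelled on the product of $U$ with a line, for which the linearized problem has neutral modes; and (iii) whether the logarithms in Theorem~\ref{thm:main} can be removed.

\begin{thebibliography}{99}

\bibitem{AA} S.~B. Angenent and D.~G. Aronson, \emph{Non-axial self-similar hole filling for the porous medium equation}, J. Amer. Math. Soc. \textbf{14} (2001), 737--782.

\bibitem{AABL} S.~B. Angenent, D.~G. Aronson, S.~I. Betel\'u, and J.~S. Lowengrub, \emph{Focusing of an elongated hole in porous medium flow}, Phys. D \textbf{151} (2001), 228--252.

\bibitem{AG} D.~G. Aronson and J.~Graveleau, \emph{A selfsimilar solution to the focusing problem for the porous medium equation}, European J. Appl. Math. \textbf{4} (1993), 65--81.

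\bibitem{BHL} C.-M. Brauner, J.~Hulshof, and A.~Lunardi, \emph{A general approach to stability in free boundary problems}, J. Differential Equations \textbf{164} (2000), 16--48.

\bibitem{BK} J.~Bricmont and A.~Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity \textbf{7} (1994), 539--575.

\bibitem{BL} J.~D. Buckmaster and G.~S.~S. Ludford, \emph{Theory of laminar flames}, Cambridge University Press, 1982.

\bibitem{CLW} L.~A. Caffarelli, C.~Lederman, and N.~Wolanski, \emph{Uniform estimates and limits for a two phase parabolic singular perturbation problem}, Indiana Univ. Math. J. \textbf{46} (1997), 453--489.

\bibitem{CV} L.~A. Caffarelli and J.~L. V\'azquez, \emph{A free-boundary problem for the heat equation arising in flame propagation}, Trans. Amer. Math. Soc. \textbf{347} (1995), 411--441.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

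\bibitem{DS} D.~De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{FB} J.~Fern\'andez Bonder, \emph{The high activation energy limit of an equidiffusional flame model: rate of convergence and a convergent front-following scheme}, arXiv:2611.38249 (2026).

\bibitem{GHV} V.~A. Galaktionov, J.~Hulshof, and J.~L. V\'azquez, \emph{Extinction and focusing behaviour of spherical and annular flames described by a free boundary problem}, J. Math. Pures Appl. (9) \textbf{76} (1997), 563--608.

\bibitem{Li} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LMZ} H.~Liu, S.~Munoz, and Z.~Zhao, \emph{Singularity formation and self-shrinkers for the parabolic Bernoulli problem}, arXiv:2608.22574 (2026).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapters 10 and 13, \url{https://dlmf.nist.gov}.

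\bibitem{Pe} A.~Petrosyan, \emph{On existence and uniqueness in a free boundary problem from combustion}, Comm. Partial Differential Equations \textbf{27} (2002), 763--789.

\bibitem{PY} A.~Petrosyan and N.~K. Yip, \emph{Nonuniqueness in a free boundary problem from combustion}, J. Geom. Anal. \textbf{18} (2008), 1098--1126.

\bibitem{Sa} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\end{thebibliography}

\end{document}
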